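\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\proof}{\noindent{\it Proof:\ \ }}
\newcommand{\qed}{\ \vrule width4pt height6pt depth1.5pt\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Hess}{{\rm Hess}\,}
\newcommand{\UU}{{\cal U}}
\newcommand{\KK}{{\cal K}}
\newcommand{\PP}{{\cal P}}

\begin{document}

\title{Nonexistence of nonnegatively curved\\ lens spaces in codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We complete the list of compact nonnegatively curved Euclidean submanifolds of codimension two and dimension at least three, by ruling out the case left open by Florit and Ziller: no lens space other than the sphere can be immersed in $\R^5$ with nonnegative sectional curvature. Nothing is assumed about the set of flat points. Along the way we show that, in a compact nonnegatively curved $M^3\subset\R^5$ that is not simply connected, each point without relative nullity lies on a convex two-sphere around which the immersion factors through a flat hypersurface.
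\end{abstract}

\section*{}

A compact Euclidean hypersurface with nonnegative sectional curvature bounds a convex body. This theorem, due to Hadamard for positively curved surfaces and to Chern-Lashof \cite{cl} and Sacksteder \cite{sa} in general, is the model for a basic question in submanifold theory: which compact manifolds fit in Euclidean space with nonnegative curvature and a given low codimension?

In codimension two the subject begins with Weinstein \cite{we}, who observed that at each point there is an orthonormal normal basis whose shape operators are both nonnegative. Moore \cite{mo} combined this with the Morse theory of height functions to show that a compact positively curved $M^n\subset\R^{n+2}$, $n\geq3$, is a homotopy sphere, and Baldin and Mercuri \cite{bm} extended his method to nonnegative curvature. The strongest result is the one of Florit and Ziller \cite{fz1}. They proved that a compact nonnegatively curved $M^n\subset\R^{n+2}$, $n\geq 3$, is diffeomorphic to a sphere, or is a product of two convex hypersurfaces, or is isometric to a quotient $(\Sp^{n-1}\times\R)/\Z$, or else is diffeomorphic to a three-dimensional lens space $\Sp^3/\Z_k$. The first three cases occur. Whether the last one does for some $k\geq2$ was left open; see also the introduction of \cite{fz2}.

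This case is delicate for several reasons. There is no differentiable obstruction, since lens spaces immerse even in $\R^4$. The intrinsic restriction found in \cite{fz1}, that the nonflat points form twisted cylinders $(N^2\times\R)/\Z$, is met by many nonnegatively curved metrics on every lens space (\cite{fz3}). Worse, there is in \cite{fz1} an immersion of $\Sp^3$ into $\R^5$ with precisely the pointwise structure that a lens space would have. In it, two solid tori are glued along flat points. So the answer depends on what happens across the set of flat points, which has no a priori regularity.

\medskip

Our goal is to settle this problem. We prove in Theorem \ref{main} that {\it the fundamental group of a compact nonnegatively curved $M^3$ isometrically immersed in $\R^5$ is trivial or infinite cyclic}. Hence lens spaces do not occur, and the classification takes its final form (Corollary \ref{list}).

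\medskip

Related structures appear in the work of Florit and Freitas \cite{ff} on a different problem, the local deformations of rank two submanifolds in codimension two. They show that the normal directions with rank one shape operators descend to the leaf space of the relative nullity, and they rebuild the submanifold from its normal data, namely, a polar surface and a support function. They also characterize the immersions that factor through a flat hypersurface: this happens when one of those normal directions is constant along the kernel of its shape operator.

Our submanifolds have such a direction at the points without relative nullity. It depends on a single parameter, and with its support function it forms what we call a {\it polar curve}. We want to carry this curve across the flat points. Since the rank jumps there in an uncontrolled way, the parametrization in \cite{ff} cannot be applied directly, and we need an argument that does not assume constant rank.

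\medskip

The proof goes as follows. In Section \ref{prel} we recall the known structure of the nonflat points, and we extract from Morse theory a condition on loops which, unlike the Morse inequalities, passes to the universal cover. In Section \ref{faces} we replace the leaves of relative nullity by a decomposition of the whole manifold into convex {\it faces}. In Section \ref{cont} the loop condition yields a convexity theorem for the contours of the submanifold near a face. This allows us to continue the level surfaces of the polar curve through flat points in Section \ref{leaves}, and to show in Section \ref{spheres} that they close up into convex spheres (Theorem \ref{sph}). In the last section we see that these spheres cannot all separate the manifold, which gives our result.

\section{Preliminaries}\label{prel}

In this section we isolate the two consequences of a nontrivial fundamental group that will be used, and we describe the nonflat points. Proposition \ref{morse} and Lemmas \ref{comp} and \ref{prod} are essentially in \cite{mo}, \cite{bm} and \cite{fz1}, and we include their short proofs.

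\medskip

All manifolds and maps are $C^\infty$. Throughout, $f:M^3\to\R^5$ is an isometric immersion of a compact connected manifold with nonnegative sectional curvature. We denote by $\alpha$ its second fundamental form, by $\Delta$ its relative nullity, and set $\nu=\dim\Delta$. We identify $T_xM$ with $f_*T_xM$, and symmetric forms with operators. For $u\in\R^5$, $u^\top$ is its tangent component and $h_u=\la f,u\ra$ its height function. The critical points of $h_u$ are those where $u$ is normal, and the Hessian there is $A_u=\la\alpha,u\ra$. We consider the open sets
$$
U=\{x:\nu(x)=0\},\qquad V=\{x: M\ \mbox{is not flat at}\ x\}.
$$
By the Gauss equation,
\begin{equation}\label{gauss}
\la\alpha(X,X),\alpha(Y,Y)\ra\geq\|\alpha(X,Y)\|^2 .
\end{equation}
So $X\in\Delta$ if and only if $\alpha(X,X)=0$. Moreover, the vectors $\alpha(X,X)$ lie in a quadrant of the normal plane. That is, there is an orthonormal normal basis $\{\xi,\eta\}$ with $A:=A_\xi\geq0$ and $B:=A_\eta\geq0$, called a {\it Weinstein basis}.

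Two elementary facts will be used repeatedly. By Sard's theorem, a smooth function is constant on any connected set of critical points. And if $S_0\subsetneq S$ are {\it continua}, i.e., compact connected sets, then every neighborhood of $S_0$ contains a continuum $S'$ with $S_0\subsetneq S'\subset S$.

\subsection*{Height functions}

Write $\mu_i$ for the number of critical points of index $i$ of a Morse function.

\begin{proposition}\label{morse}
If $M$ is not simply connected, then $\mu_1=\mu_0$ and $\mu_2=\mu_3$ for every Morse height function, and $\pi_1(M)$ is cyclic. Moreover, at each point of $U$ the shape operators of a Weinstein basis have ranks one and two.
\end{proposition}
\proof
The $1$-skeleton of the cell complex given by a Morse function is a connected graph. Its fundamental group is free of rank $\mu_1-\mu_0+1$ and surjects onto $\pi_1(M)$. Hence $\mu_1\geq\mu_0$, and similarly $\mu_2\geq\mu_3$.

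Let $m(x)$ be the integral of $\pm|\det A_u|$ over the unit normal circle at $x$, with the plus sign exactly where $A_u$ is definite. Then $m$ is continuous and vanishes outside $U$. By the area formula,
$$
\int_Mm=\int_{\Sp^4}(\mu_0-\mu_1-\mu_2+\mu_3)(h_u)\,du\leq0 .
$$
At $x\in U$ we have $A+B>0$, so in some basis $A={\rm diag}(t_i)$ and $B={\rm diag}(1-t_i)$, with $0\leq t_i\leq1$. For $a,b>0$ the form $aA+bB$ is definite and $|\det(aA-bB)|\leq\det(aA+bB)$, with equality only if all $t_i\in\{0,1\}$. Thus $m(x)\geq0$, and $m(x)=0$ only if all $t_i\in\{0,1\}$ and $aA-bB$ is indefinite.

We conclude that $m\equiv0$, which gives the ranks. The equalities hold for almost every $u$, and then for every Morse height function by stability. In particular, the above graph has infinite cyclic fundamental group.
\qed

We call a loop $\beta:\R/\Z\to M$ a {\it saddle loop} if, for some $u$, the following holds: $\beta(0)$ is a nondegenerate critical point of index two of $h_u$, $\beta$ is smooth near $0$ with $A_u(\beta'(0),\beta'(0))>0$, and $h_u\circ\beta$ attains its minimum only at $0$.

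\begin{lemma}\label{loop}
If $M$ is not simply connected, no saddle loop is null-homotopic.
\end{lemma}
\proof
If we perturb $u$, and move $\beta$ by a diffeomorphism close to the identity that follows the critical point, we get again a saddle loop. So we may assume that $h_u$ is a Morse function. In the cell complex of $-h_u$ the point $\beta(0)$ gives an edge. The loop crosses the corresponding $1$-handle once, and otherwise stays in a lower sublevel set. It is therefore homotopic to a loop in the $1$-skeleton that runs over this edge exactly once. Such a loop generates the infinite cyclic fundamental group of the $1$-skeleton, and hence $\pi_1(M)\neq1$.
\qed

\begin{definition}
{\rm We say that $f$ is {\it admissible} if
\begin{enumerate}[$(a)$]
\item at each point of $U$ there is a Weinstein basis with ${\rm rank}\,A=1$ and ${\rm rank}\,B=2$;
\item no saddle loop is null-homotopic.
\end{enumerate}}
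\end{definition}

Thus $f$ is admissible when $\pi_1(M)\neq1$, and both conditions are inherited by finite covers. {\it From now on $f$ is assumed to be admissible}, with no hypothesis on $\pi_1(M)$.

\subsection*{The polar curve}

On $U$ the determinant of $aA+bB$ is a positive multiple of $ab^2$. So $\eta$ is a simple zero of it, and the basis in $(a)$ is unique and smooth. Notice that $\xi$ is the only unit normal whose shape operator is nonnegative of rank one, and that every indefinite shape operator is nondegenerate. Set $\psi=\la\nabla^\perp\xi,\eta\ra$.

\begin{lemma}\label{comp}
On $U$ we have that $\ker A\subset\ker\psi$, and $B$ is a Codazzi tensor.
\end{lemma}
\proof
By the Codazzi equation, $\nabla A-\psi\otimes B$ and $\nabla B+\psi\otimes A$ are totally symmetric. On the plane $\ker A$ the tensor $\nabla A$ vanishes and $B$ is definite, so $\psi$ vanishes there. Then $\psi\otimes A$ is symmetric, and hence so is $\nabla B$.
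\qed

This inclusion is the condition for a composition with a flat hypersurface used in \cite{ff}. It says that $d\xi=-A+\psi\,\eta$ has rank one, with kernel $\ker A$. Hence, locally, $\xi=\zeta\circ\sigma$ for a unit speed curve $\zeta:I\to\Sp^4$ and a submersion $\sigma$ onto an open interval $I$. Since $d\la\xi,f\ra=\la\zeta',f\ra\,d\sigma$, we also have $\la\xi,f\ra=r\circ\sigma$ and $\la\zeta',f\ra=r'\circ\sigma$ for a function $r$ on $I$. We call $(\zeta,r)$ a {\it polar curve} of $f$, and define
$$
w(s,p)=\la\zeta(s),p\ra-r(s),\qquad P_s=\{p\in\R^5:w(s,p)=w_s(s,p)=0\},
$$
where $w_s=\partial w/\partial s$. We write $w(s,x)$ for $w(s,f(x))$. Differentiating $w_s(\sigma,\cdot)=0$ gives $\zeta'^\top=-w_{ss}\nabla\sigma$, and then $A=w_{ss}\,d\sigma^2$. Therefore,
\begin{equation}\label{env}
w(\sigma,\cdot)=w_s(\sigma,\cdot)=0,\qquad w_{ss}(\sigma,\cdot)>0,
\end{equation}
and
\begin{equation}\label{shape}
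\zeta'^\top=-w_{ss}\nabla\sigma,\qquad w_{ss}\,A_\zeta=\la\zeta',\cdot\,\ra^2 .
\end{equation}
Equation \eqref{env} means that $f$ takes values in the regular part of the flat hypersurface swept out by the $3$-planes $P_s$. Whenever it holds for a submersion $\sigma$, inside $U$ or not, $\zeta\circ\sigma$ is normal and \eqref{shape} follows.

\subsection*{The nonflat points}

We have $U\subset V$, and on $V$ the nullity of the curvature tensor is a line: it is $\ker B$ on $U$ and $\Delta$ on $V\setminus U$. Let $e$ be a local unit field spanning it. On the set where the nullity of a complete manifold is minimal, its leaves are complete and totally geodesic (\cite{ma}). So the integral curves of $e$ are complete geodesics contained in $V$, the {\it nullity geodesics}. Each of them meets $U$, since otherwise $f$ would map it onto a full straight line.

\begin{lemma}\label{prod}
The field $e$ is parallel. Thus each nullity geodesic is the image of $\{z_0\}\times\R$ under a local isometry $\Sigma\times\R\to V$, where $\Sigma$ is a small open disc with curvature bounded below by a positive constant.
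\end{lemma}
\proof
The splitting tensor $C=-\nabla e$ satisfies $C'=C^2$ along the nullity geodesics. Since these are complete, $C$ has no nonzero real eigenvalue. On $U$, the form $B(CX,Y)=(\nabla_XB)(e,Y)$ is symmetric by Lemma \ref{comp}, and $B$ is definite on $e^\perp$. So $C$ is diagonalizable, hence zero, on $U$. The differential equation then gives $C=0$ on $V$.
\qed

We need to know that the $3$-planes $P_s$ cross a given nullity geodesic at angles bounded away from zero.

\begin{lemma}\label{angle}
For $\Sigma\times\R$ as above there is $\epsilon>0$ such that $|\la\zeta',e\ra|\geq\epsilon$ at all its points that lie over $U$.
\end{lemma}
\proof
We work in $\Sigma\times\R$, with $e=\partial_t$. Let $L$ be a leaf of $\ker A$ in the preimage of $U$, and orient the polar curve along $L$ so that $\epsilon_L:=\la\zeta',e\ra>0$. Since $\alpha(e,TL)=0$, the vector $e\in\R^5$ is constant along $L$, and so is the germ of the polar curve. Thus $\epsilon_L$ is constant, and $A(e,e)=\epsilon_L^2/w_{ss}$ is bounded away from zero on $L$. Hence the closure of $L$ lies over $U$. Since $L$ is locally a graph with slope at most $1/\epsilon_L$, paths in $\Sigma$ lift to $L$, and $L$ is the graph of a function $\tau$ on all of $\Sigma$.

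Now $t-\la f,e\ra$ is constant on $L$, so the oscillation of $\varphi=-\epsilon_L\tau$ is at most $\epsilon_L\,{\rm diam}f(M)$. For $Z$ tangent to $\Sigma$ we have $d\varphi(Z)=\la\zeta',Z\ra$, and then
$$
\Hess\varphi=\la\zeta',\eta\ra B,\qquad \|\nabla\varphi\|^2+\la\zeta',\eta\ra^2+\epsilon_L^2=1 .
$$
The eigenvalues of $B$ on $e^\perp$ lie between two positive constants independent of $L$, because $\alpha$ is bounded and their product is the curvature of $\Sigma$. Suppose that $\epsilon_L\to0$ along a sequence of leaves. The Hessians are bounded and the oscillations tend to zero, so $\nabla\varphi\to0$ uniformly on a smaller disc. There $|\la\zeta',\eta\ra|\to1$, and hence $\varphi$ or $-\varphi$ is uniformly convex. This contradicts that the oscillations tend to zero.
\qed

\begin{corollary}\label{flat}
If $\nu(x)=1$ and some shape operator at $x$ is indefinite or has rank one, then $x$ is a flat point.
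\end{corollary}
\proof
It suffices to see that $\alpha$ spans only a line at each point of $V\setminus U$, for then every nonzero shape operator there is semidefinite of rank two. By \eqref{shape} and Lemma \ref{angle}, locally in $V$ we have $A(e,e)\geq\epsilon^2\,{\rm tr}A$ on $U$. Since $\alpha(e,e)=0$ on $V\setminus U$, the tensor $A$ tends to zero at $V\cap\partial U$, and the claim holds there. On $V\setminus\overline U$ the Codazzi equation gives $\nabla_e\alpha=0$. So the claim extends along the nullity geodesics, all of which reach $\overline U$.
\qed

\section{The faces of the submanifold}\label{faces}

In this section we build a substitute for the leaves of relative nullity that makes sense at every point, and we give two criteria for a continuum to lie in one of them.

\medskip

A {\it segment} is a compact geodesic arc of $M$, possibly a point, that $f$ maps onto a straight segment. Two points are joined by a segment if and only if $d(x,y)=\|f(x)-f(y)\|$, and this is a closed relation. It is also transitive. Indeed, if $x$ is joined by segments to $y$ and to $y'$, Toponogov's hinge theorem gives $d(y,y')\leq\|f(y)-f(y')\|$, and the opposite inequality always holds. We call the equivalence classes the {\it faces} of $f$, and denote by $F(x)$ the face of $x$. Comparison geometry was applied to straight lines in nonnegatively curved submanifolds by Hartman in \cite{ha}.

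Part $(iii)$ below is the counterpart of the fact, proved in \cite{ff} for constant rank, that the rank one normal directions and their kernels are constant along the relative nullity.

\begin{proposition}\label{face}
For each face $F$ the following holds:
\begin{enumerate}[$i)$]
\item $f$ maps $F$ isometrically onto a compact convex set whose directions lie in $\Delta$, and both $TM$ and $\Delta$ are constant in $\R^5$ along $F$;
\item Every neighborhood of $F$ contains an open neighborhood of $F$ that is a union of faces, and $F\cap\overline U\neq\emptyset$;
\item If $F$ has a flat point with $\nu=1$, then for every normal vector $v$ the kernel and the signature of $A_v$ are constant along $F$.
\end{enumerate}
\end{proposition}
\proof
The direction $T$ of a segment satisfies $\alpha(T,T)=0$, so $T\in\Delta$. This gives $(i)$, except for the constancy of $\Delta$. For this, fix a tangent vector $Y$ and set $q(t)=\alpha(Y,Y)$ along the segment. Near it, $M$ is the graph of a map $\Phi$ over the tangent space, with $\Phi(tT+yY)=y^2q(t)/2+O(y^3)$. The terms of order $y^2$ in \eqref{gauss} for the coordinate fields $\partial_t,\partial_y$ give
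\begin{equation}\label{q}
\la q'',q\ra\geq2\|q'\|^2 .
\end{equation}
Hence $1/\|q\|$ is concave where $q\neq0$, and it cannot blow up. So $q$ vanishes everywhere or nowhere, and $\Delta$ is constant.

The first claim in $(ii)$ holds for any closed equivalence relation on a compact manifold. Let $O$ be a nonempty open union of faces, and $O'$ the open subset of $O$ where $\nu$ is minimal. By $(i)$, $O'$ is also a union of faces. If $\nu>0$ on $O'$, the relative nullity foliation shows that each point of $O'$ is interior to a nontrivial segment. This fails at an extreme point of a face. So $O$ meets $U$, and $(ii)$ follows.

At a flat point with $\nu=1$ a Weinstein basis gives $\alpha=\theta_1^2\,\xi_1+\theta_2^2\,\xi_2$, for independent $1$-forms $\theta_1,\theta_2$. Since all sectional curvatures are minimal at this point, the curvature tensor has vanishing covariant derivative there. Differentiating the Gauss equation we get, for $T\in\Delta$,
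$$
\la(\nabla_Z\alpha)(T,X),\alpha(Y,Y)\ra=\la(\nabla_Z\alpha)(T,Y),\alpha(X,Y)\ra .
$$
Taking $Y\in\ker\theta_j\setminus\Delta$ with $j\neq i$, we obtain
\begin{equation}\label{third}
\la(\nabla_Z\alpha)(T,X),\xi_i\ra=0,\qquad X\in\ker\theta_i,\ \ Z\in TM .
\end{equation}
Now let $F$ be a nontrivial face through this point. It is a segment with $\nu=1$. All its points are flat, since otherwise it would be part of a nullity geodesic. Along $F$ we can choose $\xi_i$ and $\theta_i$ smoothly, as the $\xi_i$ are simple zeros of $\det A_v|_{\Delta^\perp}$. By the Codazzi equation, \eqref{third} becomes
$$
\theta_i'(X)\,\theta_i+\la\xi_j',\xi_i\ra\,\theta_j(X)\,\theta_j=0,\qquad X\in\ker\theta_i .
$$
So $\xi_i$ and $\ker\theta_i$ are constant along $F$, which proves $(iii)$.
\qed

\begin{lemma}\label{indef}
If $v$ is normal at $x$ and $A_v$ is indefinite there, then $F(x)$ is a connected component of the critical set of $h_v$.
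\end{lemma}
\proof
If $x\in U$ the critical point is nondegenerate. Otherwise, by Corollary \ref{flat} and Proposition \ref{face}, $A_v$ is indefinite along $F(x)$. If the component were larger, there would be a continuum $S\supsetneq F(x)$ of critical points along which $A_v$ is indefinite. Since ${\rm rank}\,A_v\geq2$, the set $S$ is locally contained in an embedded curve. Hence it is a smooth arc or closed curve, with unit tangent $T\in\ker A_v$. Its points are then not in $U$, so they are flat with $\Delta={\rm span}\{T\}$. By \eqref{third},
$$
0=(\nabla_Z\alpha)(T,T)=(\nabla_T\alpha)(T,Z)=-\alpha(\nabla_TT,Z)
$$
for all $Z$. Thus $\nabla_TT=0$ and $S$ is a segment, a contradiction.
\qed

The second criterion is a vector valued version of Sacksteder's theorem \cite{sa} on the convexity of sets of planar points. Subindices denote partial derivatives.

\begin{lemma}\label{fill}
Let $S\subset\R^2$ be a continuum. On a neighborhood of its convex hull, let $\Phi$ be a smooth vector valued map and $G$ a smooth positive definite symmetric matrix with
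$$
\la G\Phi_{11},\Phi_{22}\ra\geq\la G\Phi_{12},\Phi_{12}\ra .
$$
If $\Phi$ and $d\Phi$ vanish on $S$, then $\Phi$ vanishes on $[a,b]$ for all $a,b\in S$.
\end{lemma}
\proof
We may assume that $[a,b]\cap S=\{a,b\}$. The two sides of $[a,b]$ lie in different components of $\R^2\setminus(S\cup[a,b])$, since otherwise a simple closed polygon disjoint from $S$ would separate $a$ from $b$. One of these two components, say $O$, is bounded, and so it lies in the convex hull of $S$. It suffices to show that $d\Phi=0$ on $O$.

Given $z_0\in O$, choose a quadratic polynomial $\omega$ with positive definite Hessian, negative on $[a,b]$ and positive at $z_0$. Set $H=\max(\omega,0)^m\,G$ with $m\geq3$, and $\Psi^1=\Phi_2$, $\Psi^2=-\Phi_1$. Since $H$ is symmetric,
$$
0\leq2\la H\Phi_{11},\Phi_{22}\ra-2\la H\Phi_{12},\Phi_{12}\ra=-\sum_{i,j}\la H,(\Psi^i\otimes\Psi^j)_{ij}\ra .
$$
The right-hand side differs from $-\sum\la H_{ij}\Psi^i,\Psi^j\ra$ by the divergence of a $C^1$ vector field that vanishes on $\partial O$. The extension of this field by zero outside $O$ is Lipschitz, so its divergence integrates to zero over $O$. Hence
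$$
\int_O\sum_{i,j}\la H_{ij}\Psi^i,\Psi^j\ra\leq0 .
$$
Put $\Upsilon=\sum\omega_i\Psi^i$. Where $\omega>0$ the integrand is at least
$$
c_0m\,\omega^{m-1}|\Psi|^2+c_0m(m-1)\,\omega^{m-2}|\Upsilon|^2-c_1m\,\omega^{m-1}|\Upsilon||\Psi|-c_1\omega^m|\Psi|^2 ,
$$
and, completing the square, at least $(c_0m-c_2)\,\omega^{m-1}|\Psi|^2$. The constants $c_i>0$ do not depend on $m$. Taking $m$ large we get $d\Phi(z_0)=0$.
\qed

\section{Convexity of the contours}\label{cont}

In this section we use condition $(b)$ to prove that a leaf of $\ker A$ that passes close to a suitable face extends across a neighborhood of it of fixed size.

\medskip

Let $F$ be a face and $u_0$ a normal vector along $F$ such that
\begin{equation}\label{hyp}
A_{u_0}\ \mbox{is nonnegative, of rank one, and has constant kernel along}\ F .
\end{equation}
Take Euclidean coordinates $(z,y)\in\R^2\times\R$ on the common affine tangent space along $F$, with $\R^2=\ker A_{u_0}$ and $F\subset\{y=0\}$. We regard $F$ as a subset of $\R^2$, and $\R^2$ as a subspace of $\R^5$. A neighborhood of $F$ in $M$ is a graph over this tangent space, so $(z,y)$ are coordinates on it.

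Choose a small $\delta>0$, then a small compact convex neighborhood $D$ of $F$ in $\R^2$ and a small open ball $\UU\subset\R^5$ around $u_0$. For $u\in\UU$ we have $\partial_y^2h_u>0$ on $D\times[-\delta,\delta]$, and $h_u(z,\cdot)$ has its minimum at an interior point $x_u(z)\in M$, which depends smoothly on $(z,u)$. We call the surface $x_u$ the {\it contour} of $u$, and set
$$
k_u=h_u\circ x_u,\qquad g_u=f\circ x_u .
$$
The gradient of $k_u(z)$ with respect to $u$ is $g_u(z)$. The vector $v=u-\nabla k_u(z)$ is normal at $x_u(z)$, and there
\begin{equation}\label{sign}
A_v\ \ \mbox{is congruent to}\ \ (1)\oplus\Hess k_u(z).
\end{equation}
Let $\ell_z$ be the affine function tangent to $k_u$ at $z$. If $D$ and $\UU$ are small,
\begin{equation}\label{lids}
h_u(z',\pm\delta)>\ell_z(z'),\qquad z,z'\in D,\ \ u\in\UU,
\end{equation}
since this holds for $z,z'\in F$ and $u=u_0$.

A normal vector remains normal along a face. So the part of the face of $x_u(z)$ inside $D\times[-\delta,\delta]$ lies in the contour, and $k_u=\ell_z$ on its projection to $D$. In particular, as $D\times[-\delta,\delta]$ is convex, $k_u=\ell_z$ on $[z,z']$ whenever $x_u(z')\in F(x_u(z))$. Let $D_0$ be the interior of $D$. By Proposition \ref{face}-$(ii)$, after shrinking $\UU$ there are open convex sets $F\subset D_2\subset D_1\subset D_0$ with
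\begin{equation}\label{nest}
F(x_u(z))\subset x_u(D_{i-1}),\qquad z\in D_i,\ \ u\in\UU,\ \ i=1,2 .
\end{equation}
We refer to these data as a {\it box} at $(F,u_0)$. It can be taken inside any given neighborhood of $F$.

\begin{lemma}\label{supp}
If $u\in\UU$ and $\Hess k_u(z)$ is negative definite, then $k_u\leq\ell_z$ on $D$.
\end{lemma}
\proof
By \eqref{sign}, $x_u(z)$ is a nondegenerate critical point of index two of $h_v$, and $h_v-h_v(x_u(z))=h_u-\ell_z$. If $k_u(z')>\ell_z(z')$, then by \eqref{lids} the boundary of the rectangle $[z,z']\times[-\delta,\delta]$ is a null-homotopic saddle loop.
\qed

\begin{lemma}\label{gen}
For almost every $u\in\UU$ the following holds. If $\ell$ is affine and $S\subset D_0$ is a continuum of local maximum points of $k_u-\ell$, then $x_u(S)$ lies in a face.
\end{lemma}
\proof
Write $k_{ij}(z,u)$ for the second derivatives of $k_u$ in $z$. For each $i,j$, the set $\{k_{ij}=0,\ d_uk_{ij}\neq0\}$ is a hypersurface of $D_0\times\UU$, and its projection to $\UU$ is singular where $d_zk_{ij}=0$. Let $u$ be a regular value of all these projections. Then the second derivatives of $g_u$ vanish wherever the second and third derivatives of $k_u$ do.

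If $\Hess k_u\neq0$ at some point of $S$, the result follows from \eqref{sign} and Lemma \ref{indef}. Otherwise the third derivatives of $k_u$ also vanish on $S$, since it consists of local maxima. So the second derivatives of $g_u$ vanish on $S$. Applying Sard's theorem twice, we see that $g_u$ agrees to first order along $S$ with an affine map $g^0$.

Let $y^0(z)$ be the $y$-coordinate of $g^0(z)$. Near the convex hull of $S$ we can write
$$
f(z,y^0(z))=g^0(z)+\Phi(z),
$$
where $\Phi$ takes values in the normal plane along $F$, and $\Phi$ and $d\Phi$ vanish on $S$. On the coordinate fields of this surface, $\alpha$ is the normal component of $\Phi_{ij}$. Since $M$ is a graph, the normal plane along $F$ projects isomorphically onto the nearby normal planes. So \eqref{gauss} is the inequality in Lemma \ref{fill}, and any two points of $x_u(S)$ are joined by a segment.
\qed

\begin{proposition}\label{conc}
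If $u\in\UU$ and $\Hess k_u$ is negative definite at some point of $D_1$, then $k_u$ is concave on $D_1$.
\end{proposition}
\proof
The hypothesis is open in $u$ and the conclusion is closed, so we may take $u$ as in Lemma \ref{gen}. The set $\Omega=\{z\in D_1:k_u\leq\ell_z\ \mbox{on}\ D\}$ is closed in $D_1$, and nonempty by Lemma \ref{supp}. We show that it is open.

Take $z_0\in\Omega$ and put $k=k_u-\ell_{z_0}\leq0$. By \eqref{nest}, the projection of $F(x_u(z_0))$ is a continuum in $D_0$ where $k=0$. It is a whole component of $\{k=0\}$, since otherwise a slightly larger continuum would contradict Lemma \ref{gen}. Hence $z_0$ has an open neighborhood $O$ with $\overline O\subset D_0$ and $k<0$ on $\partial O$.

For small $a\in\R^2$, the set $S_a$ of points where $k-\la a,\cdot\ra$ attains its maximum over $\overline O$ is contained in $O$. This maximum is also the maximum over $D$. Indeed, this follows from Lemma \ref{supp} when $a$ is a regular value of $\nabla k$, and then for all small $a$ by continuity.

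We claim that $S_a$ is connected. If not, for every $a'$ close to $a$ the function $k-\la a',\cdot\ra$ has two distinct local maximum points in $O$. When $a'$ is a regular value of $\nabla k$, both are maximum points over $D$ by Lemma \ref{supp}. But the maximum point over $D$ is unique wherever the convex function $a'\mapsto\max_D(k-\la a',\cdot\ra)$ is differentiable, that is, almost everywhere. This proves the claim. By Lemma \ref{gen}, $k-\la a,\cdot\ra$ is constant on $[z,z']$ for all $z,z'\in S_a$. So $[z,z']$ cannot reach $\partial O$, and $S_a$ is convex.

Let $\hat k$ be the concave envelope of $k|_{\overline O}$. Its only supergradient at $z_0$ is $0$, so at any $z$ near $z_0$ it has a small supergradient $a$. Then $z$ lies in the convex hull of $S_a$, which is $S_a$. Thus $z\in\Omega$.
\qed

\begin{proposition}\label{plaque}
Suppose that $u\in\UU$ and that $x_u(D_2)$ contains a point $x_1\in U$ with $\xi(x_1)=u$. Then $x_u(D_2)$ consists of critical points of $h_u$, and $\la\eta(x_1),g_u\ra$ is convex and not affine on $D_2$.
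\end{proposition}
\proof
Write $x_1=x_u(z_1)$ and $\eta=\eta(x_1)$. The leaf of $\ker A$ through $x_1$ consists of critical points of $h_u$, so near $x_1$ it coincides with the contour. Hence $k_u$ is constant near $z_1$, and
$$
\Hess k_{u+t\eta}(z_1)=t\,\Hess\la\eta,g_u\ra(z_1)+O(t^2)=t\,B|_{\ker A}+O(t^2).
$$
By Proposition \ref{conc}, $k_{u+t\eta}$ is concave on $D_1$ for small $t<0$, and then so is $k_u$. For small $t>0$ it is not concave, so its Hessian is nowhere negative definite on $D_1$. The same then holds for $k_u$.

Assume that $\Hess k_u(z)\neq0$ for some $z\in D_2$. By \eqref{sign}, Lemma \ref{indef} and \eqref{nest}, the convex set of maximum points of $k_u-\ell_z$ in $D_1$ is compact. A generic small linear perturbation of this function then has a nondegenerate maximum in $D_1$, a contradiction. So $k_u$ is affine, hence constant, on $D_2$. This is the first assertion. The second follows by letting $t\to0^-$ in the convex functions $(k_{u+t\eta}-k_u)/t$.
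\qed

\section{Continuation of the polar curve}\label{leaves}

In this section we continue the leaves of $\ker A$ through the flat points for as long as the submanifold stays transversal to the $3$-planes $P_s$, and we show that they are convex.

\medskip

Fix a point of $U$ and a polar curve $(\zeta,r)$ near it. After shrinking $I$, an arc of the nullity geodesic through this point can be parametrized as $c:I\to U$ with $\sigma(c(s))=s$.

Call a pair $(x,s)\in M\times I$ {\it regular} if \eqref{env} holds near $x$ for some submersion $\sigma$ with $\sigma(x)=s$. By the implicit function theorem, near such a pair the graph of $\sigma$ is the whole set $\{w_s=0\}$. So the regular pairs form an embedded $3$-manifold in $M\times I$, on which $s$ is a submersion and the projection to $M$ is a local diffeomorphism.

Let $L_s$ be the component of $\{x:(x,s)\ \mbox{is regular}\}$ that contains $c(s)$, and put
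$$
W=\{(x,s):x\in L_s\},\qquad M_s=\{x\in M:\zeta'(s)^\top\neq0\ \mbox{at}\ x\}.
$$
The set $W$ is open among the regular pairs, since paths in $L_s$ can be pushed to nearby levels. By \eqref{shape}, $L_s$ is a surface contained in $M_s$ along which $A_{\zeta(s)}\neq0$. Therefore it is open in the critical set of $h_{\zeta(s)}$.

If a face $F$ lies in $L_s$, a neighborhood of $F\times\{s\}$ in $W$ is the graph of $\sigma$ over an open union of faces $O\supset F$, which can be taken arbitrarily small. Since $\Delta\subset\ker d\sigma$, the function $\sigma$ is constant on these faces. So, by Proposition \ref{face}-$(ii)$,
\begin{equation}\label{dense}
\sigma(O\cap U)\ \mbox{is dense in}\ \sigma(O).
\end{equation}
Moreover, $\zeta\circ\sigma=\xi$ on $O\cap U$ by the uniqueness of $\xi$. Accordingly, we write $\xi=\zeta(s)$ on all of $W$.

\begin{proposition}\label{closed}
For every $s\in I$, the surface $L_s$ is closed in $M_s$. Hence it contains every connected set of critical points of $h_{\zeta(s)}$ in $M_s$ that meets it. In particular, $L_s$ is a union of faces.
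\end{proposition}
\proof
Only the first claim needs a proof. At a point of $\overline{L_s}\cap M_s$ we have $w=w_s=0$, the vector $\zeta(s)$ is normal, and the second equation in \eqref{shape} holds. So $w_{ss}>0$ there, and $A_{\zeta(s)}$ is nonnegative of rank one.

Call $s$ {\it generic} if there is no point of $M_s$ where $\zeta(s)$ is normal and $A_{\zeta(s)}=0$. At such a point the function $\rho=\la\zeta^\top,\zeta'^\top\ra$ on $M\times I$ satisfies $\rho=0$, $d_x\rho=0$ and $\partial_s\rho\neq0$. So nongeneric values are critical values of $s$ on the hypersurface $\{\rho=0,\ \partial_s\rho\neq0\}$, and almost every $s$ is generic.

\medskip

{\it The generic case.} Let $L'=\{x\in L_s:F(x)\subset L_s\}$. It contains $c(s)$, and it is open in $L_s$ by the discussion before \eqref{dense}. It suffices to show that it is closed in $M_s$.

Take $x\in\overline{L'}\cap M_s$, and put $F=F(x)\subset M_s$ and $u_0=\zeta(s)$. Then \eqref{hyp} holds. This is trivial if $\nu(x)=0$. If $\nu(x)=1$ it follows from Corollary \ref{flat} and Proposition \ref{face}-$(iii)$. If $\nu(x)=2$ it follows from the constancy of $\Delta$ and the genericity of $s$.

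Take a box at $(F,u_0)$, and a point $x'\in L'$ so close to $x$ that $F(x')\subset D_2\times(-\delta,\delta)$. By \eqref{dense} for $F(x')$, Proposition \ref{plaque} applies to $u=\zeta(t)$ for a dense set of $t$ near $s$. By continuity, for all $t$ near $s$ we have
$$
\zeta(t)^\top=0\quad\mbox{and}\quad w(t,\cdot)=0\qquad\mbox{along}\ \ x_{\zeta(t)}(D_2).
$$
Let $\dot x=\partial_t\,x_{\zeta(t)}(z)$, which is a multiple of $\partial_y$. Differentiating in $t$,
$$
w_s=0,\qquad A_\zeta\,\dot x=-\zeta'^\top,\qquad w_{ss}=A_\zeta(\dot x,\dot x).
$$
For $t=s$ and $z\in F$ this gives $\dot x\neq0$ and $w_{ss}>0$. So $(z,t)\mapsto x_{\zeta(t)}(z)$ is a local diffeomorphism at these points, and $\sigma=t$ satisfies \eqref{env}. Thus $F\times\{s\}$ consists of regular pairs, and $x\in L'$.

\medskip

{\it The general case.} Let $x\in\overline{L_s}\cap M_s$. Near $(x,s)$, the set $\{w_s=0\}$ is the graph of a submersion $\sigma$, whose levels we may take connected. Since $W$ is open, the level $\{\sigma=t\}\subset M_t$ meets $L_t$ for all $t$ near $s$. The intersection is open in the level, and it is also closed if $t$ is generic. Hence $w(\sigma,\cdot)=0$ on a dense subset of a neighborhood of $x$. So $(x,s)$ is regular, and $x\in L_s$.
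\qed

\begin{proposition}\label{eta}
The field $\eta$ extends from the points over $U$ to a smooth unit normal field on $W$ orthogonal to $\xi$. With $B=A_\eta$, the following holds:
\begin{enumerate}[$i)$]
\item Each face $F\subset L_s$ is a compact convex set in a planar chart of $L_s$, and in this chart $\eta$ takes the value $\eta(F)$ only on $F$;
\item $\la\eta(x),f(x')-f(x)\ra\geq0$ for all $x,x'\in L_s$;
\item At each point of $W$ there is a vector in $\ker B$ transversal to $L_s$.
\end{enumerate}
\end{proposition}
\proof
Let $F\subset L_s$ be a face. By \eqref{shape} there is a box at $(F,\zeta(s))$. We take it so small that $x_{\zeta(t)}(D)$ is the level $\{\sigma=t\}$ in it, for $t$ near $s$. Let $\eta_0\perp\zeta(s)$ be a unit normal along $F$. For $t$ near $s$, the functions $z$ and $\la\eta_0,\cdot\ra$ are affine coordinates on $P_t$. In them, $g_{\zeta(t)}$ is the graph of $\varphi_t=\la\eta_0,g_{\zeta(t)}\ra$. By \eqref{dense} and Proposition \ref{plaque}, $\varphi_t$ is convex or concave on $D_2$ for a dense set of $t$, and so for all $t$ near $s$.

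The critical set of $\varphi_s$ in $D_2$ is then convex and contains $F$, and $g_{\zeta(s)}$ is affine on it. So it equals $F$. In particular $\varphi_s$ is not affine, and we can choose the sign of $\eta_0$ so that $\varphi_t$ is convex for all $t$ near $s$. The continuous unit normal extension of $\eta_0$ orthogonal to $\xi$ has, near $F$, nonnegative second fundamental form on $\ker d\sigma$. So it agrees with $\eta$ over $U$. These local extensions are constant on faces and every face meets $\overline U$, hence they agree on overlaps. This defines $\eta$ and proves $(i)$.

\medskip

For $(ii)$, assume first that $x\in U$, and suppose that the inequality fails. Join $x$ to $x'$ by a path in $L_s$, and move the path by the flow of a transversal vector field on $W$ for times $|t|\leq t_0$. For small $t_0$ we obtain a map of a rectangle into $M$ on which $h_{\zeta(s)}\geq r(s)+c_0t^2$, with $c_0>0$. The function $h_{\eta(x)}-h_{\eta(x)}(x)$ is $O(t^2)$ on the side through $x$, and negative on the side through $x'$. For $b>0$, the point $x$ is a nondegenerate critical point of index two of the height function of $\zeta(s)-b\,\eta(x)$. If $b$ is small, the boundary of the rectangle is a saddle loop for it, which contradicts $(b)$.

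In general, the inequality depends on $x$ only through $F(x)$, so we may assume that $x\in\overline U$. We then approximate $x$ by points of $U$, and $x'$ by points in the same leaves as these.

\medskip

Part $(iii)$ is clear where $\nu=0$. Where $\nu=1$ the point is flat by Corollary \ref{flat}, so $A_\xi$ and $B$ have rank one and different kernels. Let $F\subset L_s$ be a face with $\nu=2$. Along it $B=\lambda\la\zeta',\cdot\,\ra^2$, and we claim that $\lambda=0$. If $\la\zeta',Y\ra=1$, then $\alpha(Y,Y)=\xi/w_{ss}+\lambda\eta$. Since $w_{ss}$ is affine on $F$, inequality \eqref{q} reduces to $\lambda\lambda''\geq2\lambda'^2$. So it is enough to find one zero of $\lambda$.

Take $x_j\in U$ converging to $x\in F$, such that the nullity geodesics through $x_j$ converge to a unit speed geodesic $\gamma$ with $\gamma(0)=x$. Let $O\supset F$ be as in \eqref{dense}. Since $O\cap V\subset U$ by Corollary \ref{flat}, we have $B\gamma'=0$ while $\gamma$ stays in $O$. There $\alpha(\gamma',\gamma')$ is a multiple of $\xi$, and by \eqref{shape} the function $\chi=\la\zeta'(\sigma\circ\gamma),\gamma'\ra$ satisfies
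$$
\chi'=-\frac{\la\zeta'',\gamma'\ra}{w_{ss}}\,\chi .
$$
If $\lambda(x)\neq0$, then $\chi(0)=0$. So $\chi=0$ and $\alpha(\gamma',\gamma')=0$, and $\gamma$ remains in $F$ for as long as it remains in $O$. Then it never leaves $F$ and is mapped onto a full line, which is impossible.
\qed

\section{The leaves are spheres}\label{spheres}

In this section we show that the submanifold never becomes tangent to $P_s$ along $L_s$, so that $L_s$ is compact. To do this we unroll the flat hypersurface, and we compare the tangent spaces of $M$ at different levels.

\medskip

Let $\E$ be the set of curves $p:I\to\R^5$ such that
$$
w(s,p(s))=0,\qquad p'(s)=-w_s(s,p(s))\,\zeta(s).
$$
The second equation preserves the first. So $\E$ is a $4$-dimensional affine space, which $p\mapsto p(s)$ identifies with the hyperplane $\{w(s,\cdot)=0\}$. Let $\E^*$ be the space of affine functions on $\E$, with any norm. Define $\Theta:W\to\E^*$ and $\pi_s\in\E^*$ by
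$$
\Theta(x,s)(p)=\la\eta,p(s)-f(x)\ra,\qquad\pi_s(p)=w_s(s,p(s)).
$$
Since $p'$ is a multiple of $\xi$ and $p(s)-f(x)\perp\xi$, we have
\begin{equation}\label{dtheta}
d\Theta(X)(p)=-\la BX,p(s)-f(x)\ra .
\end{equation}
Notice also that $\pi_s(p)=\la\zeta',p(s)-f(x)\ra$ for $x\in L_s$, and that $\zeta'=\zeta'^\top+\la\zeta',\eta\ra\eta$. Hence $\Theta(x,s)\neq\pm\pi_s$. As $f$ is bounded, for any sequence $(x_j,s_j)\in W$ with $s_j\to s\in I$ we get
\begin{equation}\label{deg}
\zeta'^\top\to0\quad\Longrightarrow\quad\Theta(x_j,s_j)\to\pm\pi_s\ \ \mbox{along a subsequence}.
\end{equation}

Fix $s_0\in I$ and a small interval $J=[s_-,s_+]$ with $s_0$ in its interior. Let $p_\pm\in\E$ be given by $p_\pm(s_\pm)=f(c(s_\pm))$. The function $s\mapsto\pi_s(p_\pm)$ vanishes at $s_\pm$. Its derivative is $w_{ss}(s,p_\pm(s))$, which is positive on $J$ if $J$ is small. Thus
\begin{equation}\label{sides}
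\pi_s(p_+)<0<\pi_s(p_-),\qquad s_-<s<s_+ .
\end{equation}
Consider the closed subsets of $\E^*$
$$
\KK=\{\phi:\phi(p_-)\geq0,\ \phi(p_+)\geq0\},\qquad\PP=\{\pm\pi_s:s\in J\},
$$
and $\PP_0=\{\pm\pi_{s_-},\pm\pi_{s_+}\}$. By \eqref{sides},
\begin{equation}\label{kp}
\KK\cap\PP\subset\PP_0,\qquad\pm\pi_{s_0}\notin\KK\cup\PP_0 .
\end{equation}
By \eqref{dtheta}, $\Theta(c(s),s)$ does not depend on $s$, and so it does not belong to $\PP$.

\begin{lemma}\label{trans}
Let $\beta:[0,1]\to L_{s_0}$ be a path starting at $c(s_0)$. If $\Theta(\beta,s_0)$ avoids $\PP$, then it is contained in $\KK$.
\end{lemma}
\proof
Let $\varepsilon>0$ be smaller than the distance from $\Theta(\beta,s_0)$ to $\PP$. By Proposition \ref{eta}-$(iii)$, \eqref{dtheta} and a partition of unity, there is a vector field $X$ on $W$ that is tangent to the curve $(c(s),s)$ and satisfies
$$
ds(X)=1,\qquad\|d\Theta(X)\|<\varepsilon/(s_+-s_-).
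$$
Its flow carries $\beta$ to paths $\beta_s$ in $L_s$ starting at $c(s)$. For as long as they are defined and $s\in J$, the map $\Theta$ changes by less than $\varepsilon$, and so it stays a fixed distance away from $\PP$. By \eqref{deg}, $\|\zeta'^\top\|$ has a positive lower bound on all these paths.

We claim that $\beta_s$ is defined for all $s\in J$. Suppose that it is defined for a sequence $s_j\to s_1\in J$. A subsequence of the images of $\beta_{s_j}$ converges in the Hausdorff sense to a continuum $S\subset M_{s_1}$. It contains $c(s_1)$ and consists of critical points of $h_{\zeta(s_1)}$. By Proposition \ref{closed}, $S\subset L_{s_1}$. So these paths eventually lie in a compact neighborhood of $S\times\{s_1\}$ in $W$, and the flow continues past $s_1$. This proves the claim.

By Proposition \ref{eta}-$(ii)$ we have $\Theta(\beta_{s_\pm},s_\pm)(p_\pm)\geq0$. The lemma follows by letting $\varepsilon\to0$.
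\qed

We can now describe the submanifold around each leaf.

\begin{theorem}\label{sph}
Let $f:M^3\to\R^5$ be admissible, which is the case if $M$ is not simply connected. For $x\in U$, let $L(x)$ be the component of the critical set of $h_{\xi(x)}$ that contains $x$. Then $L(x)$ is an embedded $2$-sphere, which $f$ maps diffeomorphically onto the boundary of a convex body in a $3$-plane. On a neighborhood of $L(x)$, equation \eqref{env} holds for the polar curve at $x$, so $f$ factors through a flat hypersurface. Any two of these spheres are equal or disjoint.
\end{theorem}
\proof
With the notation above, let $x=c(s_0)$. The set $E$ of points of $L_{s_0}$ where $\Theta\in\PP_0$ is a closed union of faces, and $\eta$ takes finitely many values on it. By Proposition \ref{eta}-$(i)$, each of these faces is a compact convex set in a planar chart, and has a neighborhood that meets no other of them. A path in $L_{s_0}$ thus meets finitely many of them and can be led around each one. So $L_{s_0}\setminus E$ is connected.

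Take a path in $L_{s_0}\setminus E$ starting at $x$. If $\Theta$ reached $\PP$ along it, then at the first such time it would lie in $\KK\cap\PP\subset\PP_0$, by Lemma \ref{trans}. This is impossible, and hence $\Theta(L_{s_0},s_0)\subset\KK\cup\PP_0$, again by Lemma \ref{trans}. By \eqref{deg} and \eqref{kp}, $\|\zeta'^\top\|$ is bounded away from zero on $L_{s_0}$. Proposition \ref{closed} now shows that $L_{s_0}$ is compact. Since it is also open in the critical set, $L_{s_0}=L(x)$, and $\sigma$ is defined on a neighborhood of it.

By Proposition \ref{eta}-$(ii)$, the nonplanar immersion $f:L(x)\to P_{s_0}$ takes values in the boundary of the convex hull of its image. So it is a covering of this boundary, and hence an embedding onto it.

Finally, if $L(x)$ and $L(x')$ meet, they share a face. Their polar curves give two smooth normal fields near this face, both equal to $\xi$ on $U$. As the face meets $\overline U$, we get $\xi(x)=\xi(x')$, and so $L(x)=L(x')$.
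\qed

\section{The classification}\label{final}

In this last section we prove our main result, by following a nullity geodesic through the spheres of Theorem \ref{sph}.

\begin{theorem}\label{main}
Let $M^3$ be a compact connected Riemannian manifold with nonnegative sectional curvature that admits an isometric immersion into $\R^5$. Then $\pi_1(M)$ is trivial or infinite cyclic. In particular, $M$ is not diffeomorphic to a lens space $\Sp^3/\Z_k$ with $k\geq2$.
\end{theorem}
\proof
By Proposition \ref{morse} the group is cyclic. Suppose that it is finite and nontrivial. Passing to the universal cover, we obtain an admissible immersion of a compact simply connected manifold, which we still call $M$. Then each sphere in Theorem \ref{sph} separates $M$.

By Corollary \ref{flat}, a nullity geodesic can meet one of these spheres only at points of $U$, where it crosses it transversally. By Lemma \ref{prod}, the flow along the nullity geodesics preserves the finite volume of the double cover of $V$ formed by the unit nullity vectors. Apply Poincar\'e's recurrence theorem to a small flow box around a point of $U$, a set that is nonempty by Proposition \ref{face}-$(ii)$. We get a unit speed nullity geodesic $\gamma$ that crosses one of the spheres at two different times. Let $\epsilon$ be given by Lemma \ref{angle} for $\gamma$, and let $\Lambda=\max\|\alpha\|$.

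Call $[a,b]$ a {\it chord} if $a<b$ are consecutive times at which $\gamma$ meets the same sphere. We have seen that chords exist. To reach a contradiction, we show that each chord contains another one that is shorter by at least $\epsilon/(3\Lambda)$.

Let $[a,b]$ be a chord for the sphere $L$. The vector $\zeta'$ of its polar curve is constant along $L$, and so is $\la\zeta',f\ra$. So the function $\chi=\la\zeta',\gamma'\ra$ vanishes somewhere in $(a,b)$, while $|\chi(a)|\geq\epsilon$. Its derivative $\la\zeta',\alpha(\gamma',\gamma')\ra$ is bounded by $\Lambda$ and vanishes outside $U$. Therefore the set $\{t\in[a,b]:\gamma(t)\in U\}$ has measure at least $\epsilon/\Lambda$. It thus contains some $t_0$ at distance at least $\epsilon/(3\Lambda)$ from both $a$ and $b$.

The sphere $L'=L(\gamma(t_0))$ is different from $L$, hence disjoint from it. Since $L$ is connected, $\gamma(a)$ and $\gamma(b)$ lie on the same side of $L'$. But $\gamma$ changes sides at $t_0$, so it meets $L'$ again in $(a,b)$. This gives a chord inside $[a,b]$ with $t_0$ as an endpoint, as required.
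\qed

Theorem 1 in \cite{fz1} states that a submanifold as in the next result either satisfies one of its three conclusions, or is diffeomorphic to a three-dimensional lens space. We have just excluded the last possibility.

\begin{corollary}\label{list}
Let $f:M^n\to\R^{n+2}$, $n\geq3$, be an isometric immersion of a compact connected Riemannian manifold with nonnegative sectional curvature. Then one of the following holds:
\begin{enumerate}[\ \ 1)]
\item $M^n$ is diffeomorphic to $\Sp^n$;
\item $M^n$ is a Riemannian product $\Sp^k\times\Sp^{n-k}$, $2\leq k\leq n-2$, and $f$ is the product of two convex hypersurfaces;
\item $M^n$ is isometric to $(\Sp^{n-1}\times\R)/\Z$, for a product metric on $\Sp^{n-1}\times\R$.
\end{enumerate}
In particular, $\pi_1(M)$ has no torsion.
\end{corollary}

All three cases occur, the last one in both its orientable and its nonorientable form (\cite{fz1}). So the list cannot be shortened.

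\begin{remark}
{\rm Condition $(b)$ is essential. Let $N^2\subset\R^3$ be a convex cap that ends in a round cylinder. The sphere from \cite{fz1} mentioned in the introduction is obtained by gluing $N^2\times\Sp^1$ and $\Sp^1\times N^2$, placed on opposite sides of a hyperplane of $\R^5$, along a Clifford torus. It satisfies $(a)$ and is simply connected. By the proof of Theorem \ref{main} it has a null-homotopic saddle loop. This is what distinguishes it from the universal cover of an immersed lens space.}
\end{remark}

\begin{remark}
{\rm According to the recent preprint \cite{oa}, which is not used here, every closed Riemannian surface admits a smooth isometric immersion into $\R^4$. The round $\R{\rm P}^2\subset\R^4$ and the cylinder $\R{\rm P}^2\times\R\subset\R^5$ then show that neither the hypothesis $n\geq3$ nor compactness can be dropped from the last assertion of Corollary \ref{list}.}
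\end{remark}

\begin{thebibliography}{99}

\bibitem{bm} Y. Baldin and F. Mercuri,
{\it Isometric immersions in codimension two with non-negative curvature}.
Math. Z. {\bf 173} (1980), 111--117.

\bibitem{cl} S. S. Chern and R. Lashof,
{\it On the total curvature of immersed manifolds II}.
Michigan Math. J. {\bf 5} (1958), 5--12.

\bibitem{ff} L. Florit and G. de Freitas,
{\it Classification of codimension two deformations of rank two Riemannian manifolds}.
Comm. Anal. Geom. {\bf 25} (2017), 751--797.

\bibitem{fz1} L. Florit and W. Ziller,
{\it Nonnegatively curved Euclidean submanifolds in codimension two}.
Comment. Math. Helv. {\bf 91} (2016), 629--651.

\bibitem{fz2} L. Florit and W. Ziller,
{\it Manifolds with conullity at most two as graph manifolds}.
arXiv:1611.06572.

\bibitem{fz3} L. Florit and W. Ziller,
{\it Geometric graph manifolds with non-negative scalar curvature}.
arXiv:1705.04208.

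\bibitem{ha} P. Hartman,
{\it On the isometric immersions in Euclidean space of manifolds with nonnegative sectional curvatures II}.
Trans. Amer. Math. Soc. {\bf 147} (1970), 529--540.

\bibitem{ma} R. Maltz,
{\it The nullity spaces of curvature-like tensors}.
J. Diff. Geometry {\bf 7} (1972), 519--523.

\bibitem{mo} J. D. Moore,
{\it Codimension two submanifolds of positive curvature}.
Proc. Amer. Math. Soc. {\bf 70} (1978), 72--74.

\bibitem{oa} OpenAI,
{\it Smooth isometric immersions of closed surfaces into Euclidean four-space}.
Preprint (2026), github.com/openai/math.

\bibitem{sa} R. Sacksteder,
{\it On hypersurfaces with no negative sectional curvatures}.
Amer. J. Math. {\bf 82} (1960), 609--630.

\bibitem{we} A. Weinstein,
{\it Positively curved $n$-manifolds in $\R^{n+2}$}.
J. Diff. Geometry {\bf 4} (1970), 1--4.

\end{thebibliography}
\end{document}
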